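\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathsf E\,}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{GLOBAL STABILITY OF THOMSON'S\\ CONFIGURATIONS OF VORTICES ON A SPHERE}

\begin{abstract}
We find all regular $N$-gons of identical vortices on a sphere that give the
absolute minimum of the energy at fixed momentum. These are the polygons with
$N\le3$, the squares with $\cos\theta_0\ge1/\sqrt3$, and the pentagons with
$\cos\theta_0\ge c_*\approx0.7857$, where $\theta_0$ is the colatitude and
$5^5(3+5c_*)^6=2^{20}(1+c_*)^{10}$. At $c_*$ the minimum jumps from the
pentagon to the square pyramid. The proof uses no computer. Mordell's
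inequality for five points on a plane follows as a limiting case.
\end{abstract}

\section{The energy of Thomson's configurations on a sphere}

The motion of $N$ vortices of unit intensity at points $x_1,\dots,x_N$ of the
unit sphere is governed by the Hamiltonian
\begin{equation}
H=-\frac1{4\pi}\ln\Delta,\qquad \Delta=\prod_{i<j}M_{ij},\qquad
M_{ij}=|x_i-x_j|^2 .
\end{equation}
We write $\av f=\frac1N\sum f_i$. The momentum $N\av x$ is conserved. Put
$c=|\av x|$, so that $\sum_{i<j}M_{ij}=N^2(1-c^2)$. A configuration is called
a \emph{ground state} if it gives the absolute minimum of $H$ among all
configurations with the same $c$. Thomson's configuration is the regular
$N$-gon on the colatitude $\theta_0\in(0,\frac\pi2]$. For it $c=\cos\theta_0$,
and $\Delta$ equals
$$
\Delta_0(c)=N^N(1-c^2)^{N(N-1)/2}.
$$

A.\,V.\,Borisov and A.\,A.\,Kilin~\cite{BK} proved that this configuration is
Lyapunov stable with respect to deformations for $N\le3$, and for $N=4,5,6$
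when $\theta_0<\theta_0^*$ (Table~1). They also proved instability for
$\theta_0>\theta_0^*$ and for $N\ge7$; see also~\cite{BC,LMR}. The critical
latitudes were treated in~\cite{Ku,MT}, and the heptagon on a plane
in~\cite{CS,KY}. All these results are local. The minimum of $H$ for five
points without the momentum constraint was found in~\cite{DLT}. Conjectures
on the constrained minima at small momentum are proposed in~\cite{CGGL}.

On a plane the global question is Mordell's problem~\cite{Mo}. The polygon is
optimal for $N=3$~\cite{Mo} and $N=4$~\cite{Lin}, and J.\,H.\,H.\,Chalk observed
that it is not optimal for $N\ge6$ (see~\cite{Wa}). The case $N=5$ was settled
recently by J.\,Wang~\cite{Wa} with computer algebra; see also~\cite{XDY,JXY}.
The planar problem has no parameter. On a sphere the answer depends on the
latitude, and we determine it for all $N$ and $\theta_0$. It is summarized in
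Table~1 and stated as Theorem~1 in the Conclusion.

\begin{table}[ht]
\centering
Table 1.\smallskip

\begin{tabular}{|c|c|c|}
\hline
$N$ & boundary $\theta_0^*$ of local stability & the polygon is a ground state\\
\hline
$2,\,3$ & $90^\circ$ & always\\
$4$ & $\arccos(1/\sqrt3)$ & $\theta_0\le\arccos(1/\sqrt3)$\\
$5$ & $45^\circ$ & $\theta_0\le\arccos c_*\approx38.2^\circ$\\
$6$ & $\arccos(2/\sqrt5)$ & never\\
$\ge7$ & unstable & never\\
\hline
\end{tabular}
\end{table}

We start with the necessary conditions. Following Chalk's planar example,
consider the pyramid formed by a vortex at the north pole and a regular
$(N-1)$-gon on a latitude. With $u=(1-c)/2\in(0,\frac12]$ and $N\ge4$ it has
\begin{equation}\label{pyr}
\frac{\Delta}{\Delta_0}=\frac1N\Bigl(\frac N{N-1}\Bigr)^{\frac{(N-1)(N-2)}2}
\left[\frac{\bigl(1-\frac{Nu}{N-1}\bigr)^{N-2}}{(1-u)^N}\right]^{\frac{N-1}2}.
\end{equation}
The square bracket equals $1$ at $u=0$. It increases with $u$, since its
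logarithmic derivative is $N(1-2u)/((1-u)(N-1-Nu))$.

For $N\ge6$ the ratio~(\ref{pyr}) is at least $N^{-1}(6/5)^{5(N-2)/2}>1$, so
the polygon is never a ground state. For $N=5$ the ratio equals $1$ at a single
point $c_*\in(0,1)$, given by
\begin{equation}\label{cstar}
5^5(3+5c_*)^6=2^{20}(1+c_*)^{10},\qquad 0.785<c_*<0.786,
\end{equation}
and it exceeds $1$ for $c<c_*$.

For $N=4$ we place two horizontal pairs in perpendicular meridian planes, at
heights $h_1,h_2$ with $h_1+h_2=2c$. Then
$\Delta=256((1+p)^2-4c^2)(1-p)^4$, where $p=h_1h_2\le c^2$. At the square
$p=c^2$ and $d\ln\Delta/dp=(6c^2-2)/(1-c^2)^2$. Hence the square is not a
ground state for $c<1/\sqrt3$.

It remains to prove that these conditions are sufficient.

\section[Ground states]{Equations of a ground state. The cases
$\boldsymbol{N=2,\,3,\,4}$}

Consider a ground state with $N\ge3$ and $0<c<1$. Direct the vertical axis
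along $\av x$, and write $x_i=(w_i,h_i)\in\mathbb C\times\mathbb R$. Put
$$
m=\av{h^2}=c^2+s^2,\qquad s\ge0,\qquad \rho=1-m=\av{|w|^2}.
$$
If $s=0$, the vortices lie on one latitude. Hadamard's inequality for the
Vandermonde determinant then gives $\Delta\le\Delta_0$, with equality only for
the regular polygon.

The constraint is regular, because the vortices cannot all lie on the axis.
So the ground state is a critical point of $\sum(\ln M_{ij}-\lambda M_{ij})$
for some $\lambda$:
$$
\sum_{j\ne i}\Bigl(\frac1{M_{ij}}-\lambda\Bigr)(x_i-x_j)
=\Bigl(\frac{N-1}2-N\lambda(1-ch_i)\Bigr)x_i .
$$
The factor on the right is found by scalar multiplication by $x_i$. Summing
over $i$, we get
\begin{equation}\label{lam}
\av{hw}=0,\qquad \lambda=\frac{N-1}{2N\rho}.
\end{equation}

{\bf Lemma 1.} {\it If the polygon is a ground state for $c=c_0>0$, then it is
the only ground state for every $c\in(c_0,1)$.}

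{\it Proof.} The function $\varphi(c)=\max\ln(\Delta/\Delta_0)\ge0$ is
continuous, by compactness and regularity of the constraint. At a ground state
(\ref{lam}) gives
$$
d\ln\frac\Delta{\Delta_0}=\frac{N(N-1)}2\,\frac{s^2}{\rho(1-c^2)}\,d(1-c^2).
$$
Thus the lower right Dini derivative of $\varphi$ with respect to $1-c^2$ is
nonnegative, and it is positive if some ground state has $s>0$. Therefore
$\varphi$ does not increase with $c$ and vanishes on $[c_0,1)$. It follows that
$s=0$ for $c>c_0$. $\square$

\medskip
From now on $s>0$. Define $\xi$ and $A$ by
$$
h=c-s\xi,\qquad A=s+c\xi .
$$
Then $\av\xi=0$, $\av{\xi^2}=1$, $\av{A^2}=m$, $\av{Ax}=0$ and $sA+ch=m$.

Put $y_{ij}=1/(\lambda M_{ij})$ and $G_{ij}=1-y_{ij}$ for $i\ne j$. By the
equilibrium equations, $G_{ii}$ can be chosen so that $\sum_jG_{ij}x_j=0$.
The use of such a matrix of small rank goes back to Dziobek's equations in
celestial mechanics; see~\cite{Al} and, for the logarithmic energy,~\cite{DM}.
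Computing $\sum_jG_{ij}M_{ij}$ in two ways, we find
$\sum_jG_{ij}=N(m-ch_i)=NsA_i$. Since $Gh=0$, this gives
$$
GA=NmA .
$$

The three coordinates of $x$ are linearly independent functions of $i$.
Otherwise all vortices lie in a meridian plane. The displacement $\tau A_i$
normal to this plane is then tangent to the constraint, and it changes
$\sum(\ln M_{ij}-\lambda M_{ij})$ by $\lambda\tau^2A^TGA+o(\tau^2)>0$. This
contradicts the second-order condition for a maximum. Hence
\begin{equation}\label{G}
G=AA^T\quad(N=4),\qquad G=AA^T+k\,bb^T\quad(N=5),
\end{equation}
where $k$ is real, $\av{b^2}=1$, and $b$ is orthogonal to $1$ and to the
coordinates. From $M_{ij}=2-2x_i\cdot x_j$ we also obtain
\begin{equation}\label{dual}
\sum_{j\ne i}\frac{A_j}{y_{ij}}=\mu,\qquad
\sum_{j\ne i}\frac{b_j}{y_{ij}}=0,\qquad \mu=\frac{(N-1)s}\rho .
\end{equation}

\subsection*{The case of $\boldsymbol{N=2,\,3}$}

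The sum of the $M_{ij}$ is fixed, so their product is maximal exactly when they
are equal. The polygon is the only ground state.

\subsection*{The case of $\boldsymbol{N=4}$}

By Lemma 1 it suffices to exclude $s>0$ at $c^2=1/3$, where $\Delta_0>22$.
Let $e_1,\dots,e_4$ be the elementary symmetric functions of the $A_i$, and
let $\mu'=\mu(1-e_4)$. Clearing denominators in~(\ref{dual}) shows that every
$A_i$ is a root of
$$
2X^3+(\mu'-2e_1)X^2+\bigl(1+2e_2-3e_4+\mu(e_3-e_1)\bigr)X+\mu'-e_1 .
$$
So the $A_i$ take two or three distinct values.

1. Three values coincide. Since $\av w=\av{hw}=0$ and $c>1/2$, the
configuration is the pyramid. By~(\ref{pyr}), $\Delta/\Delta_0<0.92$.

2. $A=(a,a,a',a')$. The difference of two equations~(\ref{dual}) gives
$(1-a^2)^{-1}+(1-a'^2)^{-1}=3$, and both terms are positive. By convexity
$m\le1/3$, so $c^2<1/3$.

3. $A=(a,a,a',a'')$ with three distinct values. Vieta's formulas give $\mu'=2a$
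and $a'+a''=2aa'a''$. The difference of the last two equations~(\ref{dual})
gives $a'a''=2-1/X$, where $X=a^2<1$. Consequently
$$
c^2=\frac{(1-X)(5-9X)}{4X},\qquad \rho=\frac{3(3X-1)(1-X)}{2X},\qquad
\Delta=\frac{1024(3X-1)^6(1-X)^2}{X^5}.
$$
At $c^2=1/3$ we get $X=(23-\sqrt{124})/27$ and $\Delta<21$.

Thus the square is the only ground state for $c\ge1/\sqrt3$.

\section[The case N=5]{The case $\boldsymbol{N=5}$}

Let $c=c_*$. We show that a ground state with $s>0$ is the square pyramid.
Since the pyramid has $\Delta=\Delta_0$, Lemma~1 then completes the proof.
Put $\delta=s^2/\rho$. Decimal constants in the inequalities below are rounded
in the safe direction.

\subsection*{Preliminary bounds}

{\bf Lemma 2.} {\it We have $k<0.49$ and $s<0.132$.}

{\it Proof.} The ten numbers $y'=(1+\delta)y_{ij}$ satisfy $\sum1/y'=10$, and
\begin{equation}\label{val}
0\ge\ln\frac{\Delta_0}\Delta=\sum\ln y'-\ln\frac{3125}{1024},\qquad
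\ln\frac{3125}{1024}<1.116 .
\end{equation}
Any nine of them have product greater than $0.9^9$, so each $y'<8$. Put
$S_1=\sum(y'-1)^2/y'=\sum y'-10$ and $S_2=\sum(y'-1)^2$. The standard inequality
$y\ln y-y+1\ge3(y-1)^2/(2y+4)$ and Cauchy's inequality give
\begin{equation}\label{pin}
1.116>\sum\ln y'\ge\frac{3S_1^2}{2(S_2+2S_1)} .
\end{equation}
Let $S=S_1/(1+\delta)$. From~(\ref{G}) we obtain
\begin{gather*}
S=\tfrac52(m+k)+\Bigl(\frac{10}{1-c^2}-\frac{25}2\Bigr)s^2\ge\tfrac52(m+k),
\qquad S_2+2S_1\le(1+\delta)^2\Bigl(\sum_{i<j}G_{ij}^2+2S\Bigr),\\
\sum_{i<j}G_{ij}^2\le\tfrac12\operatorname{tr}G^2-\tfrac1{10}(\operatorname{tr}G)^2
=10m^2-5mk+10k^2 .
\end{gather*}
Since $S_2\le8S_1$, (\ref{pin}) first gives $k<3$. For $k>0$ it then gives
$$
4.36\,mk-0.32(m^2+k^2)-m-k\le0 .
$$
The left side is concave in each variable and positive at the four corners of
the rectangle $0.616\le m\le1$, $0.49\le k\le3$. Hence $k<0.49$.

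The product $\lambda M_{ij}(1-G_{ij})$ equals $1$ for $i\ne j$ and $0$ for
$i=j$. Thus for any $f,f'$
\begin{equation}\label{main}
\sum_{i,j}\lambda M_{ij}(1-G_{ij})f_if'_j=25\av f\av{f'}-5\av{ff'} .
\end{equation}
Write $[f]=\av f^2-|\av{fx}|^2$. Complete $1,\xi,b$ to an orthonormal basis by
the normalized horizontal coordinates $X_1,X_2$ along the principal axes.
Identity~(\ref{main}) with $f=f'=\xi$ and Parseval's identity give
$$
[\xi]-[A\xi]-k[b\xi]=-\rho/4,\qquad [A]+[A\xi]+[Ab]+[AX_1]+[AX_2]=0 .
$$
Here $[A]=-[\xi]=s^2$ and $[Ab]=c^2[b\xi]\le0$. We add the two identities and
use $k<c^2$ and Cauchy's inequality:
$$
\rho/4\ge|\av{AX_1x}|^2+|\av{AX_2x}|^2\ge\av{A|w|^2}^2/\rho .
$$
Now $\av{A|w|^2}=s(1+c^2-s^2-cs\av{\xi^3})$ and $|\xi_i|\le2$. Therefore
$$
s(1+c^2-s^2-2cs)\le\tfrac12(1-c^2-s^2).
$$
Since all $h_i\le1$, we have $s\le2(1-c)<0.43$. On $[0.132,\,0.43]$ the left
side is concave and exceeds $0.1835$ at both ends, while the right side is less
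than $0.1835$. $\square$

\medskip
The following lemma is proved in the Appendix.

\medskip
{\bf Lemma 3.} {\it Either the configuration is invariant under the half-turn
about the vertical axis, or $k>0$, $0.6<\mu<1.3$ and, after renumbering,}
\begin{equation}\label{sym}
A=(a,A_1,A_1,A_2,A_2),\qquad \sqrt k\,b=(0,B_1,-B_1,B_2,-B_2),\qquad A_1\ne A_2 .
\end{equation}

\subsection*{Configurations with an axis of symmetry}

All heights are at least $c-2s>0$. So one vortex is at the north pole, and the
others form two pairs at heights $h_1,h_2$ with a fixed sum $2\bar h$. The
product $\Delta$ is largest when the pairs are perpendicular. It is then
proportional to
$$
(1-2\bar h+p)^3(1+2\bar h+p)(1-p)^4,\qquad p=h_1h_2\le\bar h^2 .
$$
The logarithm is concave in $p$. Its derivative at $p=\bar h^2$ equals
$(4\bar h+8\bar h^2)/(1-\bar h^2)^2>0$. Hence the ground state is the square
pyramid.

\subsection*{Configurations with a plane of symmetry}

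We show that~(\ref{sym}) is impossible. We may change the signs of $A,s,\mu$
simultaneously so that $a\le s$; in this subsection $s$ and $\mu$ may thus be
negative. From $0.6<|\mu|<1.3$ and $\mu=4s/\rho$ we get $0.056<|s|<0.124$ and
$\rho<0.381$. Put
$$
\Sigma=A_1+A_2,\qquad p=A_1A_2,\qquad d=|A_1-A_2|,\qquad r=\sqrt{c^2-d^2/5}.
$$
Since $A$ has mean $s$ and variance $c^2$, we have $a=s-2r$ and $\Sigma=2s+r$.

The second equation~(\ref{dual}) shows that $B_1B_2\ne0$ and
$$
(1-p)^2-B_1^2B_2^2=2B_2^2(1-A_1^2+B_1^2)=2B_1^2(1-A_2^2+B_2^2).
$$
As $A_1^2+A_2^2\le5m/2<2$, it follows that $B_i^2=\tau(1-A_i^2)$ with a common
$\tau>0$. Moreover, $(1-p)^2=(3\tau^2+2\tau)\varrho^2$, where
$\varrho=\sqrt{(1+p)^2-\Sigma^2}$.

First we bound $a$. Let $R=2-(d^2+\Sigma^2)/2$. Then $\tau R=5k/2<1.225$ and
$4\varrho^2=R^2-d^2\Sigma^2$, so
$$
\Bigl(2+\frac{d^2-\Sigma^2}2\Bigr)^2<\Bigl(1-\frac{d^2\Sigma^2}{R^2}\Bigr)(4.51+2.45R).
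$$
For $d\ge1.24$ this would give $7.66-2.77\Sigma^2<7.53(1-\Sigma^2)$, which is
false. Hence $r>0.555$. If $s>0$, then $\Sigma^2>0.444$, and $d\ge1.04$ would
give $6.45-2.54\Sigma^2<7.55(1-0.7\Sigma^2)$, which is also false. In this case
$r>0.632$. Thus
$$
-1.52\le a\le-1.14\quad(\mu>0),\qquad -1.7\le a\le-1.16\quad(\mu<0).
$$

Equations~(\ref{dual}) say that $\Psi=\sum_{i<j}\ln y_{ij}+\mu\sum A_i$ is
stationary as a function of $A$ and $\sqrt k\,b$, with $\mu$ fixed. Put
$v=\tau\varrho$. On our family
$$
\Psi=2\ln\bigl[(1-a\Sigma+a^2p)(\varrho+v)(1-p-v)(1-p+v)\bigr]+\mu(a+2\Sigma).
$$
For fixed $a,\mu$ this function is concave in $(\Sigma,p,v)$ on the convex
domain where $1+p>|\Sigma|$, $v>0$ and all factors are positive. Since
$A_1\ne A_2$, these variables are local coordinates on the family. Our point is
therefore an absolute maximum in them, and any trial values $A_1',A_2',v'$ give
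a lower bound for $\Psi$.

By~(\ref{val}) we have
$\ln(\Delta_0/\Delta)>\Psi-20\delta+10\ln(1+\delta)-1.116$. Since
$\delta=\mu^2\rho/16$, this gives
\begin{align*}
\ln\frac{\Delta_0}\Delta>{}&
2\ln\bigl[(1-aA_1')(1-aA_2')(\varrho'+v')\bigl((1-A_1'A_2')^2-v'^2\bigr)\bigr]\\
&+\mu(a+2A_1'+2A_2')-0.243\mu^2-1.116,
\end{align*}
where $\varrho'^2=(1-A_1'^2)(1-A_2'^2)$. The right side is concave in $a$ and
in $\mu$ separately, so on a rectangle it is least at a corner. Table~2 covers
all possible $(a,\mu)$ by four rectangles. All the corner values are positive,
which contradicts~(\ref{val}).

\begin{table}[ht]
\centering
Table 2.\smallskip

\begin{tabular}{|c|c|c|c|}
\hline
$a$ & $\mu$ & $(A_1',A_2',v')$ & lower bounds at the corners\\
\hline
$[-1.52,-1.14]$ & $[0.6,\,0.8]$ & $(0.8,\,0,\,0.41)$ & $0.087,\ 0.035,\ 0.020,\ 0.044$\\
$[-1.52,-1.14]$ & $[0.8,\,1.05]$ & $(0.8,\,0.1,\,0.37)$ & $0.073,\ 0.030,\ 0.015,\ 0.067$\\
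$[-1.52,-1.14]$ & $[1.05,\,1.3]$ & $(0.8,\,0.2,\,0.33)$ & $0.038,\ 0.015,\ 0.022,\ 0.094$\\
$[-1.7,-1.16]$ & $[-1.3,-0.6]$ & $(0.6,-0.3,\,0.47)$ & $0.618,\ 0.171,\ 0.138,\ 0.069$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}

We have proved the following global form of Thomson's theorem on a sphere.

\medskip
{\bf Theorem 1.} {\it The regular $N$-gon of identical vortices on the
colatitude $\theta_0\in(0,\frac\pi2]$ gives the absolute minimum of the energy
on its level of momentum if and only if one of the following holds:}

$1.$ {\it $N=2$ or $N=3$;}

$2.$ {\it $N=4$ and $\cos\theta_0\ge1/\sqrt3$;}

$3.$ {\it $N=5$ and $\cos\theta_0\ge c_*$, where $c_*$ is defined
by~{\rm(\ref{cstar})}.}

\noindent{\it In these cases the minimum is unique up to rotations and
renumbering, except for $N=5$, $\cos\theta_0=c_*$. There the minima are exactly
the pentagon and the square pyramid.}

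\medskip
{\bf Remark 1.} {\it When the minimum is unique, the integrals alone control
the shape. Any motion whose $c$ and $H$ are sufficiently close to those of the
polygon stays close to the rotated polygons for all time, with no assumption on
the initial positions. This follows from conservation of $c$ and $\Delta$ and
compactness of $(S^2)^N$. In contrast, the pentagons with
$\arccos c_*<\theta_0<\frac\pi4$ and all the stable hexagons of~\cite{BK} are
only metastable.}

\medskip
{\bf Remark 2.} {\it For $N=5$ the inequality $\Delta\le\Delta_0$ can be written
in the scale-invariant form $\prod M_{ij}\le5^5(\sum M_{ij}/25)^{10}$. Letting
the radius of the sphere tend to infinity, we recover without a computer the
inequality of~\cite{Wa}: $\prod_{i<j}|z_i-z_j|^2\le5^5$ for five complex numbers
with $\sum|z_i|^2=5$.}

\medskip
{\bf Remark 3.} {\it The ground states outside the ranges of Theorem~1 are not
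determined here.}

\section{Appendix}

Here we prove Lemma 3. We rewrite the equilibrium conditions as equations for
the third moments of the stereographic coordinates. We then show that the
moments which measure asymmetry satisfy a contracting system of linear
inequalities. For five vortices on a plane, reflection symmetry was obtained
in~\cite{Wa} by a different method, with Gr\"obner bases. We keep the notation
$c,s,m,\rho,\mu,k,w,h,\xi,b$; the other letters are defined anew.

\subsection{Equations for the moments}

Put $\ell^2=(1+c)^2+s^2$ and
\begin{gather*}
\sigma=\frac{2s}\rho=\frac\mu2,\qquad e=\frac{s^2}{\ell^2},\qquad
\gamma=\frac{s(1+c)}{\ell^2},\qquad \vartheta=1-5e,\\
p_0=1-2e,\qquad p_1=\frac{2e}\sigma,\qquad p_2=m-2e,\qquad
\kappa=\frac{4p_2\sigma+2\gamma-4p_1}{(3+e)\sigma}.
\end{gather*}
By Lemma 2, $0.3647<\rho<0.3838$, $3.186<\ell^2<3.208$ and $\sigma<0.724$. Hence
\begin{equation}\label{const}
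\begin{gathered}
0.0103\le e/\sigma^2\le0.0116,\qquad 0.101\le\gamma/\sigma\le0.1076,\qquad
0.616\le p_2\le0.625,\\
0.0807\le(\gamma-p_1)/\sigma\le0.0845,\qquad 0.859\le\kappa\le0.874 .
\end{gathered}
\end{equation}
Introduce the weighted mean $\E f=\av{(1+h)^2f}/\ell^2$ and the functions
$$
z=\frac{\ell w}{\sqrt\rho\,(1+h)},\qquad \zeta=\frac{s+(1+c)\xi}{1+h},\qquad
\beta=\frac{\ell b}{1+h}.
$$
The functions $1,\zeta,\beta$ are $\mathsf E$-orthonormal and orthogonal to $z$.
Direct substitution gives
\begin{gather*}
t:=|z|^2=1+\sigma\zeta,\qquad
\Omega:=\frac{\ell^2}{(1+h)^2}=\bigl(\sqrt{1-e}+\sqrt e\,\zeta\bigr)^2
=1-e+2\gamma\zeta+e\zeta^2,\\
\lambda M_{ij}=\frac{2|z_i-z_j|^2}{5\sqrt{\Omega_i\Omega_j}},\qquad
1-G_{ij}=\frac{p_0+p_1(\zeta_i+\zeta_j)-p_2\zeta_i\zeta_j-k\beta_i\beta_j}
{\sqrt{\Omega_i\Omega_j}} .
\end{gather*}
Define the moments
\begin{gather*}
\eps=\E z^2,\quad T=\E z^3,\quad P=\E z^2\zeta,\quad Q=\E z^2\beta,\quad
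U=\E z\zeta^2,\quad V=\E z\zeta\beta,\quad W=\E z\beta^2,\\
a_0=\E\zeta^3,\qquad a_1=\E\zeta^2\beta,\qquad a_2=\E\zeta\beta^2 .
\end{gather*}
We rotate about the axis so that $P\ge0$. Since the coordinates are
independent, $|\eps|<1$. Put
$$
n=(1-|\eps|^2)^{-1},\qquad \Pi=P-\sigma\eps,\qquad q=k|Q|^2,\qquad \eta=n|Q|^2 .
$$

With $f_+=\E fz$ and $f_-=\E f\bar z$, Parseval's identity reads
$$
\E ff'=\E f\,\E f'+\E f\zeta\,\E f'\zeta+\E f\beta\,\E f'\beta
+n(f_+f'_-+f_-f'_+-\bar\eps f_+f'_+-\eps f_-f'_-).
$$
Applying it to the products of $z^2,z\zeta,z\beta$ with
$\bar z\zeta,\bar z\beta$, we get
\begin{gather}
nT\bar\Pi+P\bar U+Q\bar V=\sigma U,\qquad nT\bar Q+P\bar V+Q\bar W=\sigma V,\label{m1}\\
\begin{aligned}
X&:=\E t\zeta^2=1+\sigma a_0=\sigma^2+n|\Pi|^2+|U|^2+|V|^2,\\
Y&:=\E t\beta^2=1+\sigma a_2=\eta+|V|^2+|W|^2,
\end{aligned}\label{m2}\\
\sigma a_1=\E t\zeta\beta=n\Pi\bar Q+U\bar V+V\bar W.\label{m3}
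\end{gather}
For the indicator of one vortex it gives
\begin{equation}\label{lev}
1+\zeta^2+\beta^2+2n(t-\Re\bar\eps z^2)=5\Omega .
\end{equation}
Multiplying this by $z$ and by $t$ and averaging, we obtain
\begin{equation}\label{m4}
W+\vartheta U=n\bar\eps T,\qquad
X+Y=2+10\gamma\sigma+5e(X-1)-2n\sigma(\sigma-P\Re\eps).
\end{equation}

Let $\mathcal D(f,f')=\E tf\,\E f'+\E f\,\E tf'-f_+f'_--f_-f'_+$.
Identity~(\ref{main}) becomes
\begin{multline*}
p_0\mathcal D(f,f')+p_1\mathcal D(\zeta f,f')+p_1\mathcal D(f,\zeta f')
-p_2\mathcal D(\zeta f,\zeta f')-k\mathcal D(\beta f,\beta f')\\
=\tfrac12\bigl(5\,\E\Omega f\,\E\Omega f'-\E\Omega ff'\bigr).
\end{multline*}
We take $(f,f')=(z,z)$, $(z,\bar z)$, $(\beta,\beta)$, $(z,\zeta)$, $(z,\beta)$.
In the last two cases $\E(z\zeta\cdot\zeta^2)$ and $\E(z\zeta\cdot\zeta\beta)$
are expanded by Parseval's identity. The result is
\begin{gather}
\eps=\kappa\sigma P+\frac e{3+e}\bigl(\E z^2\zeta^2-5eU^2\bigr),\label{d1}\\
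p_2P^2+q=\tfrac12+p_0|\eps|^2+2e+2p_1P\Re\eps-p_2\sigma^2-\gamma\sigma
-\tfrac e2\sigma a_0+\tfrac52e^2|U|^2,\label{d2}\\
4k\eta=4(p_2-k)|V|^2+\E\Omega\beta^2-5e^2a_1^2,\label{d3}\\
kQ\bar V+g\bar U+\gamma_1U+\tfrac e2a_1V=0,\label{d4}\\
kQ\bar W+g\bar V+\bigl((p_2-k)\sigma+\gamma_2\bigr)V+\tfrac e2\vartheta a_1U=0,\label{d5}
\end{gather}
where
\begin{gather*}
g=p_2P-p_1\eps+\tfrac e2n\Pi,\qquad
\gamma_0=\gamma-p_1+\tfrac e2(\sigma-n\Pi\bar\eps),\\
\gamma_1=\gamma_0+\tfrac e2(\vartheta a_0-10\gamma),\qquad
\gamma_2=\gamma_0+\tfrac e2a_2 .
\end{gather*}

\subsection{Bounds on the moments}

Bessel's inequality gives $\E\Omega\beta^2\ge(\sqrt{1-e}+\sqrt e\,a_2)^2+ea_1^2$.
Also $\sigma a_2\ge\eta-1$. So~(\ref{d3}) implies
\begin{equation}\label{keta}
4k\eta\ge(0.889+0.1\eta)^2 .
\end{equation}
Thus $k>0$. Since $k<0.49$, we get in turn $\eta>0.4$, $nq=k\eta>0.215$ and
$\eta>0.438$.

The last term on the left of~(\ref{lev}) is at least $t$. Hence
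$X+Y\le3+10\gamma\sigma+5e(X-1)-\sigma^2$, and $X\le3.11$. As
$|\E z^2\zeta^2|\le X$ and $|U|^2\le X$, equations (\ref{d1}) and~(\ref{d2}) give
$$
|\eps|\le\sigma(0.874P+0.01),\qquad
p_2P^2+q\le\tfrac12+|\eps|^2+0.047\sigma P|\eps|-0.687\sigma^2 .
$$
Inserting $q\ge0.215(1-|\eps|^2)$, we obtain
$0.616P^2+0.682\sigma^2-\sigma^2P^2\le0.285$, and so
$(0.616-\sigma^2)(0.682-P^2)\ge0.1351$. The first factor is positive. Therefore
\begin{equation}\label{b1}
\begin{gathered}
\sigma^2\le0.418,\qquad P\le0.681,\qquad \sigma P\le0.281,\qquad
P+\sigma\le1.094,\\
P|\eps|\le0.413\sigma,\qquad p_2P^2+q\le\tfrac12 .
\end{gathered}
\end{equation}
In particular $\sigma<0.65$, $e<0.0049$ and $\vartheta>0.975$.

The second identity~(\ref{m4}), applied twice, now gives $X+Y\le2$. Hence
$X\le1.562$ and $\sigma|a_i|\le1$. Returning to~(\ref{d1}), we find
\begin{equation}\label{b2}
|\eps-\kappa\sigma P|\le0.0062\sigma^2,\qquad |\eps|\le0.249,\qquad
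\tfrac e2|a_1|\le0.0058\sigma\le0.0038 .
\end{equation}
Bessel's inequality for $z^2$ gives $\eta\le1+n\sigma^2\le1.446$. Then
(\ref{keta}) yields
\begin{equation}\label{b3}
k\ge0.184,\qquad k|Q|\ge0.222\sqrt{1-|\eps|^2}\ge0.215 .
\end{equation}
Finally, the definitions of $g$ and $\gamma_i$ give
\begin{equation}\label{b4}
\begin{gathered}
|g-(p_2-\chi e)P|\le0.009e\quad\text{for some }\chi\in[1.18,\,1.45],\\
\Re\gamma_{1,2}\ge0.073\sigma,\qquad |\gamma_1|\le0.089\sigma,\qquad
|\gamma_2|\le0.094\sigma .
\end{gathered}
\end{equation}

\subsection{Elimination of $T$ and $W$}

When $UV\ne0$, put $\omega=U/V$ and
\begin{gather*}
J=\gamma_1+\tfrac e2a_1\omega^{-1},\qquad
\Lambda_2=p_2\sigma+\gamma_2+\tfrac e2\vartheta a_1\omega,\\
g_1=g+\eps\bar\Lambda_2,\qquad g_2=\Lambda_2-k\sigma+\eps(\bar g-kP).
\end{gather*}
Equation~(\ref{d5}), the second equation~(\ref{m1}) and the first
equation~(\ref{m4}) give
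\begin{equation}\label{el}
knT\bar Q=\Lambda_2V+(g-kP)\bar V,\qquad \vartheta kQ\bar U=g_1\bar V+g_2V .
\end{equation}
With $\Lambda_2V$ written out, these identities also hold when $UV=0$. Taking
absolute values in (\ref{d4}) and~(\ref{el}), we get
\begin{equation}\label{UV}
\begin{aligned}
(k|Q|-0.0038)|V|&\le(0.625P+0.089\sigma+10^{-4})|U|,\\
\bigl(\vartheta k|Q|-0.0038(1+|\eps|)\bigr)|U|
&\le\bigl(0.625P+0.535\sigma+10^{-4}\\
&\qquad+(0.441P+0.719\sigma)|\eps|\bigr)|V| .
\end{aligned}
\end{equation}
So $U$ and $V$ can vanish only together.

If $U=V=0$, then $W=T=0$ by (\ref{d5}) and~(\ref{el}). The linear map that
changes the signs of $z,\bar z$ and fixes $1,\zeta,\beta$ then preserves all
second and third moments. It is therefore an automorphism of the algebra of
functions on the five vortices, that is, a permutation of the vortices. This is
the first alternative of Lemma~3.

Let $UV\ne0$. Suppose that $\sigma P\le0.05$ and $P\le1/6$. Then
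$|\eps|\le0.047$, and the product of the inequalities~(\ref{UV}) gives
$$
0.046\le(0.625P+0.089\sigma+10^{-4})(0.646P+0.569\sigma+10^{-4}).
$$
On this region the right side is largest at an end of the arc $\sigma P=0.05$,
where it is less than $0.045$. This contradiction shows that
\begin{equation}\label{b5}
P>0.075,\qquad\text{and}\quad \sigma P>0.05\ \text{ if }\ \sigma\ge0.3 .
\end{equation}
Inequalities~(\ref{UV}) also give $1/2.3\le|\omega|\le4$. Put $p=g/P$ and
$\Lambda_1=p\sigma+J$. Then
\begin{equation}\label{b6}
\begin{gathered}
|p|\le p_2,\qquad |p-p_2|\le1.57e,\qquad \Re p\ge0.608,\qquad |\Im p|\le0.12e,\\
\Re J\ge0.059\sigma,\qquad |J|\le0.103\sigma,\qquad
|\Lambda_2-p_2\sigma|\le0.118\sigma,\\
\Re\Lambda_i\ge0.665\sigma,\qquad |\Lambda_i|\le0.743\sigma,\qquad
|\Im\Lambda_2|\le0.025\sigma .
\end{gathered}
\end{equation}
We shall also use the identity
\begin{equation}\label{LL}
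\Lambda_1-\vartheta\Lambda_2=(p-p_2)\sigma+5e(\Lambda_2-\gamma)
+\tfrac e2\bigl(\vartheta a_0-a_2+a_1(\omega^{-1}-\vartheta\omega)\bigr).
\end{equation}

The first equation~(\ref{m1}) and~(\ref{d4}) give
$\Lambda_1U=pnT\bar\Pi+(p-k)Q\bar V$. We multiply this by
$\vartheta k\bar Q/\bar V$ and use~(\ref{el}). With $\alpha=V/\bar V$ we obtain
the key relation
\begin{equation}\label{key}
\Lambda_1(\bar g_1\alpha+\bar g_2)
=\vartheta p\bar\Pi\Lambda_2\alpha+\vartheta(p-k)(p\bar\Pi P+q).
\end{equation}
Equivalently,
\begin{multline*}
\alpha\bigl[P(\bar p\Lambda_1-\vartheta p\Lambda_2)
+\bar\eps\Lambda_2(\Lambda_1+\vartheta p\sigma)\bigr]\\
=(p-k)\bigl[\vartheta(pP^2+q-p\bar\eps\sigma P)-\Lambda_1(\sigma+\bar\eps P)\bigr]
-\Lambda_1(\bar\Lambda_2-p\sigma).
\end{multline*}

Suppose that $\sigma\le0.3$. Then $|\eps|\le0.182$, and (\ref{LL}) gives
$|\Lambda_1-\vartheta\Lambda_2|\le0.043\sigma$. So the left side has modulus
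less than $0.023$. By~(\ref{d2}), $p_2P^2+q\ge\frac12-0.733\sigma^2$, so the
square bracket on the right has modulus greater than $0.312$. Since
$|p-k|\ge0.124$, the right side has modulus greater than
$0.124\cdot0.312-0.0081>0.03$. This is impossible. Hence
$$
\sigma>0.3,\qquad \sigma P>0.05,
$$
and in particular $0.6<\mu<1.3$. Together with (\ref{m2}) and~(\ref{b2}) this
gives
\begin{equation}\label{b7}
\begin{gathered}
\sigma/P\le20\sigma^2,\qquad |\eps-\kappa\sigma P|\le0.053\sigma P,\qquad
|\Pi|\le P,\qquad |J|\le1.433|g|,\\
|U|^2+2|V|^2\le1.48,\qquad |UV|\le0.524,\qquad |g_2|\le0.742\sigma .
\end{gathered}
\end{equation}

\subsection{Vanishing of the imaginary parts}

Put
$$
\nu=\Im\eps,\qquad I_1=\Im V^2,\qquad I_2=\Im U^2,\qquad I_3=a_1\Im(U\bar V),
$$
and let $\iota=\frac e2|I_3|\le0.0058\sigma^2|I_3|$. We have
$\Im g=-(p_1+\frac e2n\sigma)\nu$ and $\Im\gamma_i=\frac e2nP\nu$. Therefore
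\begin{gather*}
|\Im g|\le0.017|\nu|,\qquad |\Im p|\le0.22|\nu|,\qquad
|U|^2|\Im J|\le\iota+0.003|\nu|,\\
|V|^2|\Im\Lambda_2|\le\iota+0.002|\nu|,\qquad
D:=|V|^2(|\Im g_1|+|\Im g_2|)\le1.25\iota+0.6|\nu| .
\end{gather*}

{\bf The bound for $\nu$.} By Parseval's identity,
$\Im\E z^2\zeta^2=n\nu(P^2-\sigma^2)+I_1+I_2$. So (\ref{d1}) gives
$|\nu|\le\frac e3|I_1+\vartheta I_2|$. Multiplying~(\ref{d4}) by
$\vartheta\bar U$, we get
\begin{equation}\label{Z}
Z+\vartheta g\bar U^2+\vartheta J|U|^2=0,\qquad
Z:=\vartheta kQ\bar U\bar V=g_1\bar V^2+g_2|V|^2 .
\end{equation}
Since $|g_1-g|\le0.69\sigma^2P$, the imaginary part of this equation gives
$$
0.608P\,|I_1+\vartheta I_2|\le0.69\sigma^2P|I_1|+2.25\iota+0.63|\nu| .
$$
Consequently
\begin{equation}\label{c1}
|\nu|\le\sigma^2(0.002|I_1|+0.0005|I_3|).
\end{equation}

{\bf The bound for $I_1$.} In the imaginary part of~(\ref{key}), the quantity
$\Im\alpha=I_1/|V|^2$ has the coefficient
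$$
L=\Re\Lambda_1\Re g_1-\vartheta\Re(p\bar\Pi\Lambda_2)
=P\Re(\bar p\Re\Lambda_1-\vartheta p\Lambda_2)
+\Re\bigl(\bar\eps\Lambda_2(\Re\Lambda_1+\vartheta p\sigma)\bigr).
$$
We have $|\Re(\omega^{-1}-\vartheta\omega)|\le3.75$, $\sigma|a_1|\le\sqrt{XY}$
and $|X-Y|+3.75\sqrt{XY}\le4.25$. So (\ref{LL}) gives
$\Re(\Lambda_1-\vartheta\Lambda_2)\ge-0.025\sigma$. By (\ref{b6}) and~(\ref{b7}),
$$
L\ge\sigma P(0.66\sigma^2-0.016)\ge0.024\sigma^2 .
$$
The remaining terms, multiplied by $|V|^2$, are bounded as follows:
\begin{align*}
|V|^2|\Im\Lambda_1|\,|\bar g_1\alpha+\bar g_2|&\le(0.625P+0.103\sigma)\iota+0.09|\nu|,\\
|\Lambda_1|D&\le0.93\sigma\iota+0.29|\nu|,\\
|V|^2|\Im(p\bar\Pi\Lambda_2)|&\le0.625P\iota+0.16|\nu|,\\
|V|^2\bigl|\Im\bigl((p-k)(p\bar\Pi P+q)\bigr)\bigr|&\le0.15|\nu| .
\end{align*}
In the first line we used that $|\bar g_1\alpha+\bar g_2|=\vartheta k|Q\omega|$
is at most $|g_1|+|g_2|\le0.82$ and, by~(\ref{d4}), at most $(|g|+|J|)|\omega|^2$.
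Thus $L|I_1|\le(1.25P+1.04\sigma)\iota+0.7|\nu|$.

For $0.3\le\sigma\le0.65$ we have
$$
0.0058\sigma(1.25+20.8\sigma^2)\le0.145(0.66\sigma^2-0.016),
$$
because the difference is concave and positive at both ends. Hence
$|I_1|\le0.145|I_3|+29.2|\nu|/\sigma^2$. By~(\ref{c1}),
\begin{equation}\label{c2}
|I_1|\le0.17|I_3| .
\end{equation}

{\bf The bound for $I_3$.} We multiply~(\ref{m3}) by $kQ$ and use (\ref{d4})
and~(\ref{d5}). With $K=\bar J/(\vartheta\bar g)$ this gives
$$
k\sigma a_1Q=nq\Pi-kq|V|^2/\bar g-g|V|^2-KZ-(\Lambda_2-k\sigma)V^2 .
$$
Here $|K|\le1.47$ and $k|QV|\le2.44|gU|$. The imaginary parts of the first
three terms on the right add up to at most $0.52|\nu|$ in modulus. In the last
two terms $I_1$ has the coefficient $\Re K\Re g_1-\Re(\Lambda_2-k\sigma)$, which
is a difference of two numbers from $[0,\,0.56\sigma]$. The rest of their
imaginary part is at most
$$
|K|D+|Z||\Im K|+|V|^2|\Im\Lambda_2|\le5.3\iota+|\nu| .
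$$
With~(\ref{c1}) we obtain $k|a_1\Im Q|\le0.562|I_1|+0.021|I_3|$.

By~(\ref{el}), $\vartheta qU\bar V=Q(\bar g_1|V|^2+\bar g_2\bar V^2)$, and the
factor in parentheses has modulus $\vartheta k|QUV|$. Therefore
$$
|I_3|\le\frac{|UV|}{k|Q|}\,k|a_1\Im Q|
+\frac{|a_1|}{\vartheta k|Q|}\bigl(|g_2I_1|+D\bigr)\le4.92|I_1|+0.076|I_3| .
$$
So $|I_3|\le5.4|I_1|$. Since $0.17\cdot5.4<1$, inequality~(\ref{c2}) forces
$I_1=I_3=0$. Then $\nu=0$ by~(\ref{c1}), and $I_2=0$ by~(\ref{Z}).

\medskip
Thus $U^2$ and $V^2$ are real, and so are $\eps,g,g_1,g_2,J,\Lambda_2$.
Moreover, $g,g_1,g_2,J$ are positive. Two cases remain.

{\bf Case I: $U/V$ is real.} Then $\alpha=U/\bar U=\pm1$, and~(\ref{Z}) gives
$$
\vartheta k^2|Q|^2=-(g_1\alpha+g_2)(g\alpha+J).
$$
The left side exceeds $0.045$, so $\alpha=-1$. The right side is then
$(g_2-g_1)(g-J)$. The sum of these two factors is
$\Lambda_2-k\sigma-J+\eps(g-kP-\Lambda_2)$, whose modulus is less than $0.41$.
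Their product is thus less than $0.41^2/4<0.045$. This case is impossible.

{\bf Case II: $U/V$ is imaginary.} Then $a_1=0$, because $I_3=0$. After a
rotation by a multiple of $\pi/2$, the moments $\eps,P,U$ are real and $V$ is
imaginary. Equations (\ref{d4}), (\ref{d5}) and~(\ref{el}) show that $Q$ is
imaginary and that $W,T$ are real. Multiplying~(\ref{lev}) by $\beta$ and
averaging gives $\E\beta^3=0$.

So the linear map that changes the signs of $\Im z$ and $\beta$ and fixes
$1,\Re z,\zeta$ preserves all second and third moments. As before, it is a
permutation of the vortices. It is an involution whose eigenvalue $-1$ has
multiplicity two, so it is a product of two transpositions. It preserves $A$
and changes the sign of $b$, which gives the form~(\ref{sym}). Finally,
$A_1\ne A_2$, since otherwise $V$ would be a multiple of $\E z\beta=0$.
Lemma~3 is proved.

\end{document}
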